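\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Kadanoff Sand Pile Model.\\ Last Firings and a Short Proof of the Wave Shape.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Kadanoff Sand Pile Model KSPM($D$), a stack of $N$ grains collapses, $D-1$ grains at a time, until it is stable. Perrot and R\'emila proved, first for $D=3$ and later for every $D$, that beyond a column in $O(\log N)$ the height differences of the stable pile repeat the wave $(D-1,\dots,2,1)$, with at most one interruption by a zero. We give a short self-contained proof for every $D$, with an explicit bound. It looks at a single sequence of firings, and uses no avalanches, transducers or linear algebra. An inequality between maxima and minima produces the waves, and the order in which columns fire for the last time rules out a second zero. For $D=3$ we also show that the pattern begins at column $\log_2 N+O(1)$.
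\end{abstract}

\section{Introduction}

This paper concerns the final shape of a one dimensional pile of sand whose grains all start on the same column. Columns are numbered $0,1,2,\dots$ from left to right, and grains move only to the right.

\subsection{The framework}

Sand piles were proposed by Bak, Tang and Wiesenfeld \cite{BTW} as examples of self-organized criticality. In the simplest one dimensional version, a column passes one grain to its right neighbor when it is higher by at least two. Goles and Kiwi \cite{GK} showed that a single stack then ends as a staircase with at most one repeated height.

The model studied here goes back to Kadanoff, Nagel, Wu and Zhou \cite{KNWZ}, and depends on an integer $D\ge 2$. A column which exceeds its right neighbor by at least $D$ may give one grain to each of the next $D-1$ columns. The case $D=2$ is the previous model. For $D\geq 3$ the first columns of the final pile look disordered, and a periodic shape appears only further to the right.

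\subsection{Definitions and previous results}

We write $p=D-1$ throughout. A pile with heights $h_0\ge h_1\ge\cdots$ is represented by its height differences $\sigma_i=h_i-h_{i+1}$.

\begin{definition}
A \emph{configuration} of KSPM($D$) is a sequence $(\sigma_i)_{i\ge0}$ of non-negative integers with finitely many non-zero terms. Column $i$ may be \emph{fired} when $\sigma_i\ge p+1$. The firing subtracts $p+1$ from $\sigma_i$, adds $1$ to $\sigma_{i+p}$, and, if $i>0$, adds $p$ to $\sigma_{i-1}$. A configuration is a \emph{fixed point} when all its terms are at most $p$.
\end{definition}

Let $0^\omega$ be the null sequence. Every sequence of firings from $(N,0^\omega)$ is finite, and all maximal ones end at the same fixed point \cite{GMP}, denoted by $\pi(N)$. We need this fact only to define $\pi(N)$. The \emph{wave} is the word $w=(p,p-1,\dots,1)$. The result under discussion says that, for some $n$ in $O(\log N)$, the part of $\pi(N)$ starting at column $n$ satisfies
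\begin{equation}\label{eq:shape}
\pi(N)_{[n,\infty[}\in w^*\,[0]\,w^*\,0^\omega ,
\end{equation}
where $w^*$ means any finite number of copies of $w$, possibly none, and $[0]$ means an optional zero.

For $D=3$, this is the main theorem of Perrot and R\'emila in \cite{PR13}. Their proof adds the grains one by one, describes the resulting avalanches, and iterates a word transducer. The statement for all $D$, which is Conjecture~1 of \cite{PR13}, was proved by the same authors in \cite{snow,PR14,PR17}. Emergence of regularities for more general rules is studied in \cite{PR20}.

The proof for all $D$ is the closest to ours. As presented in \cite{PR14}, it has three parts.
\begin{enumerate}
\item Differences of the numbers of firings obey an \emph{averaging system}, which reaches a constant vector in $O(\log N)$ steps. This is shown in two stages. A spectral analysis, using the Enestr\"om--Kakeya bound, brings the system within bounded distance of a constant vector. A discrete argument then finishes the convergence.
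\item After a constant vector, the fixed point consists of waves and zeros.
\item At most one zero lies between the waves. This is shown by induction on $N$. It relies on the structure of avalanches, and on a proof that beyond a logarithmic column they fire an interval of columns.
\end{enumerate}

\subsection{Our contribution}

We prove \eqref{eq:shape} for every $D$, with $n\le p^2\ln(2N)+3p$ (Theorem~\ref{th:main}). We keep the averaging system and part~2, which are due to Perrot and R\'emila and are reproved here. We replace the two long parts.

In part~1, the spectral analysis is unnecessary. Their discrete argument rests on the monotonicity of a maximum and a minimum. One more inequality shows that the gap between these shrinks geometrically, all the way to zero (Lemma~\ref{lem:average}).

In part~3, the induction on $N$ and all of the avalanche theory are replaced by Lemma~\ref{lem:last}, which looks at the column of an interval that is the first to stop firing. This device is classical: it is the reason for the forbidden subconfigurations of abelian sand piles (Dhar \cite{Dhar}; see Speer \cite{Speer} for asymmetric rules). What we add is the choice of an interval on which it excludes two zeros.

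Section~\ref{s:shot} and subsections~\ref{ss:last} and~\ref{ss:shape} contain the whole proof. Subsection~\ref{ss:three} is a complement, which locates the beginning of the pattern for $D=3$ up to an additive constant.

\section{Shot vector}\label{s:shot}

We fix $N\ge1$ and one sequence of firings from $(N,0^\omega)$ to $\sigma=\pi(N)$. In this section we only count how often each column is fired. Subsection~\ref{ss:average} shows that $p$ consecutive differences of these counts soon become equal, and subsection~\ref{ss:waves} deduces the waves.

\subsection{Averaging}\label{ss:average}

Let $a_i$ be the number of firings of column $i$. The sequence $(a_i)$ is the \emph{shot vector}. To account for the initial stack, set $a_{-p}=N$ and $a_i=0$ for $-p<i<0$. The firing rule gives
\[
\sigma_i=a_{i-p}-(p+1)a_i+p\,a_{i+1}\qquad(i\ge0).
\]
In terms of the integers $d_i=a_i-a_{i+1}$, which vanish for large $i$, this reads
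\begin{equation}\label{eq:avg}
p\,d_i=d_{i-p}+\dots+d_{i-1}-\sigma_i,\qquad\text{with }0\le\sigma_i\le p .
\end{equation}
We call $V_i=(d_{i-p},\dots,d_{i-1})$ the \emph{window} at column $i\geq 0$. It is \emph{constant} if its entries are all equal. Let $n_0$ be the first column whose window is constant. Table~\ref{tab:97} gives an example.

\begin{table}[ht]
\centering
\begin{tabular}{c|rr|rrrrrrr|rrrrr}
$i$&$-2$&$-1$&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
$a_i$&97&0&41&14&21&12&11&7&5&3&2&1&0&0\\
$d_i$&97&$-41$&27&$-7$&9&1&4&2&2&1&1&1&0&0\\
$\sigma_i$&&&2&0&2&0&2&1&2&2&1&0&2&1
\end{tabular}
\caption{$D=3$ and $N=97$, an example taken from \cite{PR13}. The first constant window is $V_7=(2,2)$. It is followed by a wave, a zero and a wave.}
\label{tab:97}
\end{table}

\begin{lemma}\label{lem:average}
We have $n_0\le p^2\ln(2N)+p$.
\end{lemma}

\begin{proof}
Assume $n_0>0$, so that $p\ge2$. Let $m_k$ and $M_k$ be the least and greatest entries of $V_k$. Column $0$ loses $p$ grains at each firing and never receives any, so $a_0\le N/p$. As $V_0=(N,0,\dots,0,-a_0)$, we get $M_0-m_0\le 2N$.

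For $k<n_0$ the window $V_k$ is not constant, so its sum is greater than $p\,m_k$. This sum is also at most $m_k+(p-1)M_k$. By \eqref{eq:avg},
\[
p\,m_k-p<p\,d_k\le m_k+(p-1)M_k .
\]
Since $d_k$ is an integer, $m_k\le d_k\le M_k$. Hence, up to column $n_0$, the sequence $(m_k)$ is non-decreasing and $(M_k)$ is non-increasing.

Let $i+p\le n_0$. The entries of $V_{i+p}$ are the $d_k$ with $i\le k<i+p$, so each of them satisfies $p\,d_k\le m_{i+p}+(p-1)M_i$. Take the greatest one and subtract $p\,m_{i+p}$:
\[
p\,(M_{i+p}-m_{i+p})\le(p-1)(M_i-m_{i+p})\le(p-1)(M_i-m_i).
\]
Now let $q$ be the integer with $qp<n_0\le(q+1)p$. Then
\[
1\le M_{qp}-m_{qp}\le 2N(1-1/p)^q\le 2Ne^{-q/p},
\]
so $q\le p\ln(2N)$.
\end{proof}

\subsection{From constant windows to waves}\label{ss:waves}

The following lemma is part~2 of the proof in \cite{PR14}.

\begin{lemma}\label{lem:waves}
If $V_i=(c,\dots,c)$, then one of the following holds:
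\begin{itemize}
\item $\sigma_i=0$ and $V_{i+1}=(c,\dots,c)$;
\item $(\sigma_i,\dots,\sigma_{i+p-1})=w$ and $V_{i+p}=(c-1,\dots,c-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:avg}, $\sigma_i=p(c-d_i)$. Either $\sigma_i=0$ and $d_i=c$, which is the first case, or $\sigma_i=p$ and $d_i=c-1$. In the latter event, let $0<k<p$ and suppose that $d_i=\dots=d_{i+k-1}=c-1$. Then \eqref{eq:avg} gives
\[
\sigma_{i+k}=(p-k)+p\,(c-1-d_{i+k}).
\]
As $0<p-k<p$ and $0\le\sigma_{i+k}\le p$, this forces $d_{i+k}=c-1$ and $\sigma_{i+k}=p-k$. The second case follows by induction on $k$.
\end{proof}

Applying Lemma~\ref{lem:waves} repeatedly from $n_0$ cuts $\sigma_{[n_0,\infty[}$ into \emph{blocks}, each of which is a single zero or a wave.

\begin{corollary}\label{cor:fired}
If a wave block begins at column $\ell$, then every column $k$ with $n_0\le k<\ell$ has been fired.
\end{corollary}

\begin{proof}
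By Lemma~\ref{lem:waves}, the sequence $(d_k)_{k\ge n_0-1}$ is non-increasing, and $d_{\ell-1}>d_\ell$. It is eventually zero, hence non-negative. Therefore $a_k\ge d_k\ge d_{\ell-1}>d_\ell\ge0$.
\end{proof}

\section{Zeros}\label{s:zeros}

It remains to limit the number of zero blocks before the last wave. Equation \eqref{eq:avg} allows any number of them, so we now use the order of the firings.

\subsection{Last firings}\label{ss:last}

\begin{lemma}\label{lem:last}
Let $p-1\le i<j$, and suppose that every column of $S=\{i-p+1,\dots,j\}$ has been fired. If $\sigma_j=0$, then $\sigma_k=p$ for some $k$ with $i-p+1\le k\le i$.
\end{lemma}

\begin{proof}
Let $k$ be the column of $S$ whose last firing comes earliest. Just after that firing, the value at $k$ is non-negative. From then on it never decreases, and every other column of $S$ is fired at least once. So it gains at least $p$ from column $k+1$ if $k<j$, and at least $1$ from column $k-p$ if $k>i$.

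Thus $k=j$ would give $\sigma_j\ge1$, and $i<k<j$ would give $\sigma_k\ge p+1$. Both are false. Hence $k\le i$, and $\sigma_k=p$.
\end{proof}

\subsection{Wave shape}\label{ss:shape}

\begin{theorem}\label{th:main}
For all $D\ge2$ and $N\ge1$, with $p=D-1$, there is a column $n\le p^2\ln(2N)+3p$ such that
\[
\pi(N)_{[n,\infty[}\in(p,\dots,2,1)^*\,[0]\,(p,\dots,2,1)^*\,0^\omega .
\]
\end{theorem}

\begin{proof}
Let $n\ge n_0+p-1$ be the first column at which a block begins. Blocks have length at most $p$, so $n\le n_0+2p-2$, and Lemma~\ref{lem:average} gives the bound on $n$.

Suppose that $\sigma_i=\sigma_j=0$ with $n\le i<j$, and that a wave begins to the right of $j$. Since $i-p+1\ge n_0$, Corollary~\ref{cor:fired} shows that columns $i-p+1,\dots,j$ have all been fired. By Lemma~\ref{lem:last}, $\sigma_k=p$ for some $k$ with $i-p+1\le k\le i$. The value $p$ occurs in a block only as the first letter of a wave. So a wave begins at $k$, and it covers column $i$. This contradicts $\sigma_i=0$.

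Hence $\sigma_{[n,\infty[}$ is a sequence of blocks with finitely many waves, in which at most one zero has a wave to its right. This is the stated form.
\end{proof}

Taking $D=3$ gives the main theorem of \cite{PR13}, with $n\le4\ln(2N)+6$. (For $N=0$ there is nothing to prove.)

\subsection{Application to KSPM(3): the pattern begins at $\log_2N+O(1)$}\label{ss:three}

For $D=3$ a window is constant when a single integer vanishes, and we can replace Lemma~\ref{lem:average} by a sharp estimate. The recurrence \eqref{eq:x} below already appears in \cite{PR13}, where it is applied to prefixes $2,0,2,0,\dots$ in the study of avalanches. We apply it to the whole fixed point.

\begin{proposition}\label{prop:three}
Let $D=3$ and $N\ge1$. The least column $n$ satisfying \eqref{eq:shape} obeys
\[
\log_2N-1<n<\log_2N+7 .
\]
\end{proposition}

\begin{proof}
Put $x_i=d_{i-1}-d_i$ for $i\ge-1$. The window $V_i$ is constant if and only if $x_{i-1}=0$. We have $N\le x_{-1}=N+a_0\le 3N/2$, and \eqref{eq:avg} becomes
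\begin{equation}\label{eq:x}
\sigma_i=x_{i-1}+2x_i .
\end{equation}

\emph{Upper bound.} By \eqref{eq:x}, $2(x_i-\frac13)=(\sigma_i-1)-(x_{i-1}-\frac13)$. Since $|\sigma_i-1|\le1$,
\[
|x_i-\tfrac13|-1\le\tfrac12\bigl(|x_{i-1}-\tfrac13|-1\bigr).
\]
For $q=\lceil\log_2(9N/2)\rceil$ we obtain $|x_{q-1}-\frac13|-1<2^{-q}\cdot 3N/2\le\frac13$, so $x_{q-1}\in\{0,1\}$. If $x_{q-1}=1$, then $\sigma_q=1+2x_q$ forces $x_q=0$. In both cases $n_0\le q+1$. The proof of Theorem~\ref{th:main} gives $n\le n_0+2\le q+3<\log_2N+7$.

\emph{Lower bound.} By \eqref{eq:x}, the sum $\sum_{i\ge0}(-2)^i\sigma_i$ telescopes to $x_{-1}$. A zero contributes nothing to this sum, and neither does a wave $(2,1)$. Therefore
\[
N\le x_{-1}=\sum_{i<n}(-2)^i\sigma_i<2^{n+1}.\qedhere
\]
\end{proof}

\section{Conclusion}

The wave shape of $\pi(N)$ follows from two properties of any one sequence of firings that leads to it. The numbers of firings satisfy the averaging relation \eqref{eq:avg}, which leaves only waves and zeros after $O(\log N)$ columns. In an interval of fired columns, the first to stop firing is refilled by the others, which leaves room for only one zero before the last wave. This proves the theorem of \cite{PR13}, and its extension to every $D$, without comparing $\pi(N)$ to any other fixed point.

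\section{Further work}

We have not tried to optimize the factor $p^2$ in Theorem~\ref{th:main}, and the argument does not describe the columns to the left of $n_0$. Last firings make sense in any chip firing game, so it would be natural to try the method of Lemma~\ref{lem:last} on the more general rules of \cite{PR20}.

\begin{thebibliography}{99}

\bibitem{BTW} P.~Bak, C.~Tang, K.~Wiesenfeld. Self-organized criticality. \emph{Phys. Rev. A} 38 (1988), 364--374.

\bibitem{Dhar} D.~Dhar. Self-organized critical state of sandpile automaton models. \emph{Phys. Rev. Lett.} 64 (1990), 1613--1616.

\bibitem{GK} E.~Goles, M.~Kiwi. Games on line graphs and sand piles. \emph{Theoret. Comput. Sci.} 115 (1993), 321--349.

\bibitem{GMP} E.~Goles, M.~Morvan, H.~D.~Phan. The structure of a linear chip firing game and related models. \emph{Theoret. Comput. Sci.} 270 (2002), 827--841.

\bibitem{KNWZ} L.~P.~Kadanoff, S.~R.~Nagel, L.~Wu, S.~Zhou. Scaling and universality in avalanches. \emph{Phys. Rev. A} 39 (1989), 6524--6537.

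\bibitem{PR13} K.~Perrot, \'E.~R\'emila. Kadanoff sand pile model. Avalanche structure and wave shape. \emph{Theoret. Comput. Sci.} (2013), doi:10.1016/j.tcs.2013.01.033. arXiv:1304.5109.

\bibitem{snow} K.~Perrot, \'E.~R\'emila. Kadanoff sand piles, following the snowball. arXiv:1301.0997 (2013).

\bibitem{PR14} K.~Perrot, \'E.~R\'emila. Emergence of wave patterns on Kadanoff sandpiles. \emph{LATIN 2014}. arXiv:1312.4066.

\bibitem{PR17} K.~Perrot, \'E.~R\'emila. Strong emergence of wave patterns on Kadanoff sandpiles. \emph{Electron. J. Combin.} 24(2) (2017), P2.4.

\bibitem{PR20} K.~Perrot, \'E.~R\'emila. On the emergence of regularities on one-dimensional decreasing sandpiles. \emph{Theoret. Comput. Sci.} 846 (2020), 1--24.

\bibitem{Speer} E.~R.~Speer. Asymmetric abelian sandpile models. \emph{J. Stat. Phys.} 71 (1993), 61--74.

\end{thebibliography}

\end{document}
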